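# The Kumar–Volk lower bound without Sidon sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Kumar and Volk constructed, in time $\exp(n^{1-\Omega(1/d)})$, matrices of order $n$ whose depth-$d$ linear circuits have size $n^{1+\Omega(1/d)}$. We give a short, self-contained proof with the same parameters. Over the integers, the hard matrix consists of the first few rows of the Vandermonde matrix $(2^{jn^i})$, padded with ones. Uniqueness of base-$n$ expansions replaces their Sidon-set construction, and one count covers all fields.

## 1. Background and statement

A *linear circuit* over a field $K$ is a directed acyclic graph whose edges, called *wires*, carry labels from $K$. It has $n$ input vertices. Every other vertex is a gate that computes the linear combination of its predecessors given by the labels, and $n$ of the gates are outputs. The *size* is the number of wires. The *depth* is the largest number of wires on an input–output path.

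The circuit computes the matrix $A$ given by

$$A_{ij}=\sum_{\substack{\text{paths }\pi\text{ from}\\ \text{input }j\text{ to output }i}}\ \ \prod_{u\in\pi}\operatorname{label}(u). \tag{1}$$

A factorization $A=P_1\cdots P_d$ whose factors have $s$ nonzero entries in total gives a circuit of size $s$ and depth at most $d$. So circuit lower bounds apply to sparse factorizations, with any inner dimensions.

We prove the main theorem of Kumar and Volk [KV, Theorem 1.1], with the sharper parameters of their Section 2.

**Theorem.** Fix a field $F$ and an integer $d\ge1$. For $n\ge64^d$, put

$$t=\lceil 8n^{1-1/(2d)}\rceil,\qquad N=n^t.$$

One can deterministically construct, in time

$$N^{O(1)}=\exp\big(O(n^{1-1/(2d)}\log n)\big)=\exp\big(n^{1-\Omega(1/d)}\big),$$

an $n\times n$ matrix $A$ such that every linear circuit of depth at most $d$ computing $A$ has more than $n^{1+1/(2d)}$ wires. The circuit may be over $\overline F$ or any extension of it.

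* If $F$ has characteristic $0$, the entries of $A$ are positive integers of at most $N$ bits.
* If $F=\mathbb F_q$, the entries lie in an explicitly given extension of $F$ of degree less than $6N$.
* For any other $F$ of characteristic $p$, the matrix is the one for $\mathbb F_p$.

### Previous results

Superconcentrator arguments give barely superlinear bounds for polynomial-time constructible matrices, such as $\Omega(n\log^2n/\log\log n)$ at depth two [RT]. Shoup and Smolensky [SS] proved the bound $\Omega(dn^{1+1/d})$ for certain Vandermonde matrices, but without a subexponential-time construction.

Kumar and Volk obtained such a construction using a *$t$-wise Sidon set*: a set of $n^2$ integers whose $t$-element subsets all have different sums. The simplest earlier proof of their theorem that I know is their own, which is also the one presented in the survey [Ram, §3.2].

Recently Tomar [T, Theorem B] gave the bound $n^{E_d-o(1)}$ for polynomial-time constructible matrices, where

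$$E_d=\frac{1+\sqrt{(d-1)^2+1}}{d}=1+\Theta(1/d^2).$$

That work extends earlier notes cited there and assumes a theorem from an OpenAI preprint on asymptotic spectra of tensors. Its matrices are much more explicit, but it does not give the exponent $1+\Omega(1/d)$.

### What is new

The contribution is a simpler construction and proof. Kumar and Volk arrange for *all* products of $t$ distinct entries to be different, which is why they need a Sidon set. It is enough to use the products that take *one entry from each of $t$ fixed rows*. For a truncated Vandermonde matrix, these products are exactly $1,\alpha,\dots,\alpha^{N-1}$.

| Step | Proof in [KV] | Proof here |
|---|---|---|
| Exponents of the entries | A Sidon set, found by searching for a prime modulus whose size is bounded by the prime number theorem | The formula $jn^i$ |
| Lower bound | Two complexity measures, one for finite fields and one for $\mathbb Q$, each bounded above and below | One count |
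| Finite extension field | Shoup's algorithm for irreducible polynomials [Sh] | A fixed quadratic evaluated at $x^D$ |

The following ideas are borrowed.

* Counting sums of products of entries through monomials in the wire labels, and applying this to Vandermonde matrices, is due to Shoup and Smolensky [SS].
* That products of fewer than $n$ entries suffice at bounded depth was observed by Raz [Raz] and by Kumar and Volk.
* The base-$n$ encoding is Kronecker's substitution. Narayanan [N] uses it, with $n$ digits, to construct elusive functions.
* The irreducible polynomials in Step 3 are classical [LN, Chapter 3].

The proof below invokes no result from these sources.

## 2. Proof of the theorem

Since $n\ge64^d$, we have $t\le n$. Let $\alpha$ be a field element with the following property:

$$\text{the }2^N\text{ sums }\ \sum_{k\in S}\alpha^k,\quad S\subseteq\{0,\dots,N-1\},\ \text{ are distinct.}\tag{$*$}$$

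In characteristic $0$ we take $\alpha=2$. Step 3 supplies $\alpha$ in positive characteristic. Index rows and columns by $0,\dots,n-1$, and define

$$A_{ij}=\begin{cases}\alpha^{\,jn^i}&\text{if } i<t,\\[2pt] 1&\text{if } i\ge t.\end{cases}$$

Suppose that a circuit of size $s$ and depth at most $d$, over any field containing $\alpha$, computes $A$.

### Step 1. The count

A *routing* is a tuple of paths $(\pi_0,\dots,\pi_{t-1})$ in which $\pi_i$ leads from some input $k_i$ to output $i$. The paths may overlap. The *address* of the routing is $\sum_i k_in^i$. Its *weight* is the product of the labels on its paths, counted with multiplicity. A path is determined by its nonempty set of wires, so there are fewer than $2^{st}$ routings.

Every $k\in\{0,\dots,N-1\}$ has unique base-$n$ digits $k_0,\dots,k_{t-1}$. Multiplying out (1) gives

$$\alpha^k=\prod_{i<t}A_{i,k_i}=\text{the total weight of the routings with address }k.$$

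The weight of a routing depends only on the multiset $\mu$ of wires that it uses, so we write it as $w(\mu)$. This multiset has at most $dt$ elements. The number of multisets of at most $dt$ wires is $M=\binom{s+dt}{dt}$.

For $S\subseteq\{0,\dots,N-1\}$, let $c_S(\mu)$ be the number of routings with multiset $\mu$ and address in $S$. Then

$$\sum_{k\in S}\alpha^k=\sum_\mu c_S(\mu)\,w(\mu).$$

By $(*)$, the $M$ integers $c_S(\mu)$ determine $S$. Each of them lies in $\{0,\dots,2^{st}-1\}$. Hence $2^N\le 2^{stM}$, that is,

$$n^t\le st\binom{s+dt}{dt}.\tag{2}$$

### Step 2. The estimate

Suppose that $s\le n^{1+1/(2d)}$, and put $r=n^{1/d}\ge64$. Then $s/(dt)\le r/8$. The inequality $\binom ab\le(3a/b)^b$ gives

$$\binom{s+dt}{dt}\le\Big(3+\frac{3r}{8}\Big)^{dt}\le\Big(\frac r2\Big)^{dt}\le\frac{n^t}{2^t}.$$

So (2) implies $2^t\le st\le n^3$. But $t\ge8\sqrt n$, so $2^t\ge(2^{\sqrt n})^8>n^4$. This contradiction proves that $s>n^{1+1/(2d)}$.

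### Step 3. Writing down the matrix

Every exponent $jn^i$ that occurs in $A$ is less than $N$.

**Characteristic zero.** For $\alpha=2$, property $(*)$ is the uniqueness of binary expansions. Each entry of $A$, written in binary, is a one followed by fewer than $N$ zeros. The matrix can therefore be written down in time $N^{O(1)}$, which completes this case.

**Characteristic $p$.** Let $q=|F|$ if $F$ is finite, and $q=p$ otherwise. We only need an irreducible polynomial over $\mathbb F_q$ of degree a little above $N$.

Fix a generator $g$ of $\mathbb F_{q^2}^{\times}$, and let $h$ be its minimal polynomial over $\mathbb F_q$. This is a quadratic that does not depend on $n$. Let $\ell=2$ if $q$ is odd and $\ell=3$ if $q$ is even.

**Fact.** For every power $D$ of $\ell$, the polynomial $h(x^D)$ is irreducible over $\mathbb F_q$.

*Proof.* Since $\ell\mid q^2-1$, the generator $g$ is not an $\ell$-th power in $\mathbb F_{q^2}$. The element $-1$ is an $\ell$-th power there; for odd $q$ this holds because $4\mid q^2-1$.

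Let $L\supseteq\mathbb F_{q^2}$ be a field, and suppose $a\in L$ is not an $\ell$-th power in $L$. Then $x^\ell-a$ has no root in $L$ and has degree at most $3$, so it is irreducible. A root $b$ has norm $\pm a$, which is not an $\ell$-th power in $L$. Norms are multiplicative, so $b$ is not an $\ell$-th power in $L(b)$.

Starting from $g$, we can therefore keep adjoining $\ell$-th roots, and the degree is multiplied by $\ell$ each time. We reach an element $\beta$ with $\beta^D=g$, in a field of degree $2D$ over $\mathbb F_q$. This field is $\mathbb F_q(\beta)$, since $g$ and all the earlier roots are powers of $\beta$. Thus $h(x^D)$, which has degree $2D$ and vanishes at $\beta$, is the minimal polynomial of $\beta$. ∎

Let $D$ be the least power of $\ell$ with $D\ge N$, and let $\alpha$ be the class of $x$ in

$$E=\mathbb F_q[x]/(h(x^D)).$$

The field $E$ has degree $2D<6N$ over $\mathbb F_q$ and embeds in $\overline F$. The elements $1,\alpha,\dots,\alpha^{N-1}$ are linearly independent over $\mathbb F_q$, which gives $(*)$. Each entry of $A$ is a single monomial of degree less than $N$, so no reduction modulo $h(x^D)$ is needed. Both $E$ and $A$ can be written down in time $N^{O(1)}$. This proves the theorem. ∎

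## 3. A remark on other parameters

This remark is not needed for the theorem. For general $t$, Kumar and Volk use their Sidon set to obtain at least $(n^2/t)^t$ distinct products. Digits give the same number, up to rounding, if they are spread over the whole matrix.

Let $t$ be an integer with $4\log_2n\le t\le n^2/2$, and put $m=\lfloor n^2/t\rfloor$. Choose $\alpha$ as in Step 3, with $N=m^t$. Place the $tm$ elements $\alpha^{jm^i}$, for $0\le i<t$ and $0\le j<m$, in distinct positions of an $n\times n$ matrix. Fill the other positions with ones.

In Step 1, let $\pi_i$ join the input and output of the position assigned to $(i,k_i)$, and read addresses in base $m$. The same count gives

$$m^t\le st\binom{s+dt}{dt}.$$

If $s\le n^2$, then $st\le n^4\le2^t$, and so $m/2\le\big(3+3s/(dt)\big)^d$. Thus one matrix, constructible in time $n^{O(t)}$, satisfies

$$s\ \ge\ \min\Big\{n^2,\ \ dt\Big(\tfrac13(m/2)^{1/d}-1\Big)\Big\}$$

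at every depth $d$.

For example, take $d=2$ and $t=\lceil4(\log_2n)^{2c}\rceil$ with a constant $c\ge1/2$. This gives size $\Omega(n\log^cn)$ in time $\exp(O(\log^{2c+1}n))$. It recovers the quasipolynomial-time result [KV, Theorem 1.2] for these $c$, which include every $c$ for which that result improves on the superconcentrator bound.
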